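\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\gsbd}{\mathrm{GSBD}}
\newcommand{\gsbv}{\mathrm{GSBV}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

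\begin{document}

\title[A short proof of the linearization of quasistatic fracture]{A short proof of the linearization\\ of quasistatic brittle fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 74B10, 74B20, 74R10.}
\keywords{Griffith energy, quasistatic crack growth, linearization, unilateral minimality.}

\begin{abstract}
Friedrich, Steinke, and Stinson showed that, in the plane, time-discrete crack growth in a stiff nonsimple material converges to a quasistatic evolution for the linear Griffith energy. We give a short proof that works in every dimension. It uses neither the piecewise Korn inequality nor the jump transfer lemma in $\gsbd$ derived from it. The main observation is that the approximating cracks have multiplicity one at the moment when the limit crack forms, and that cracks of multiplicity one are almost Lipschitz graphs. We also correct the original statement at countably many times, and show by an example that a correction is necessary.
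\end{abstract}

\maketitle

\section{Introduction}

Linear elasticity replaces finite elasticity whenever strains are expected to be small, and this replacement calls for a proof. For elastic bodies at rest, one was given by {\sc Dal Maso, Negri, and Percivale} \cite{DNP}, and for brittle ones by {\sc Friedrich} \cite{Fri17,Fri20}. For growing cracks, the first results \cite{NZ,NT} prescribed or restricted the crack path. These restrictions were removed, in dimension two, by {\sc Friedrich, Steinke, and Stinson} \cite{FSS}. In the framework of {\sc Francfort and Marigo} \cite{FM}, they showed that time-discrete evolutions for the energies
\[
\frac1{\eps^2}\int_\Omega W(\nabla y)\dd x+\frac1{\eps^{2\beta}}\int_\Omega|\nabla^2y|^2\dd x+\kappa\Ha^{d-1}(\Gamma),\qquad y=\id+\eps u,
\]
converge as $\eps\to0$ to a quasistatic evolution for the Griffith energy
\[
\frac12\int_\Omega \C e(u):e(u)\dd x+\kappa\Ha^{d-1}(\Gamma).
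\]
Our aim is to give a simpler proof of this result, see Theorem \ref{thm:main}.

Since the work of {\sc Dal Maso and Toader} \cite{DT}, the hard part of such limit passages has been the stability of minimality. A competitor may jump on the limit crack at no cost, so its jump has to be moved onto the approximating cracks. For this one needs to know that these cracks locally cut the body in two, up to a small error. {\sc Francfort and Larsen} \cite{FL} obtained this from the coarea formula, see also \cite{DFT}. In linear elasticity there is no coarea formula. {\sc Friedrich and Solombrino} \cite{FS} replaced it by a sharpened form of the piecewise Korn inequality \cite{Fri18}, a deep two-dimensional result. The proof in \cite{FSS}, the only one we know of, rests on the resulting jump transfer lemma. The recent work \cite{DF} on phase-field approximations also builds on this construction and is likewise planar.

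We avoid this machinery, because we need the cutting property only in an easy special case. The proof has three ingredients.

\emph{i) Cracks of multiplicity one are almost graphs.} Suppose that a displacement is close to a pure jump across a disc, and that its jump set is hardly larger than the disc. Then most lines through the disc meet the jump set exactly once, and this forces most of the jump set onto one Lipschitz graph (Lemma \ref{lem:graph}).

\emph{ii) Cracks form with multiplicity one.} The state at time $t$ is almost optimal at a slightly earlier time $s$. Hence, away from the limit crack at time $s$, almost no surface is wasted between $s$ and $t$ (Lemma \ref{lem:waste}). It follows that \emph{i)} applies to almost every point of the limit crack when that point first breaks. What happens there later is irrelevant, since by irreversibility the graph stays in the crack.

\emph{iii) One truncation linearizes the problem.} We discard the region where $\nabla y$ is not close to the identity. By minimality it carries almost no energy, and what remains almost minimizes a quadratic functional (Lemma \ref{lem:min}). The piecewise rotations of \cite{FSS}, and the variational inequality which removes them from the work of the loads, are then not needed.

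Besides the basic theory in \cite{AFP,DM}, we quote three general facts about $\gsbd$, stated in Section \ref{sec:prelim}: compactness, density, and Korn's inequality for small jump sets. No result of \cite{FSS}, \cite{FS}, or \cite{Fri18} is used, but several ideas are borrowed. The choice of the truncation level by the coarea formula comes from \cite{Fri20,FSS}. Moving a jump by reflection, once a cutting surface is known, and the use of Riemann sums go back to \cite{FL,DT}; our reflection is the one in \cite{FSS}. Lemma \ref{lem:density} is a version of \cite[Thm.~3.2]{FSS} and uses translations as in \cite{Gia}. Gluing by means of Korn's inequality for small jump sets appears in \cite{CFS}. The closest relative of \emph{i)} known to us is the theorem of {\sc Chang, D\c{a}browski, Orponen, and Villa} \cite{CDOV} that planar sets of nearly maximal Favard length are close to Lipschitz graphs. Our case is easier because we have the displacement at our disposal. The maximal function enters as in the classical Lipschitz approximation of minimal surfaces.

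There is one caveat. The statement in \cite{FSS} includes both convergence at every time and a formula for the crack in terms of the grid times alone. These two claims can contradict each other when the crack grows abruptly at a time outside the grids. We prove each of them at every time, and both together outside a countable set of such times, see Remark \ref{rem:N}.

Section \ref{sec:setting} contains the model and the theorem, and Section \ref{sec:prelim} the tools, including \emph{i)}. In Section \ref{sec:estimates} we carry out \emph{iii)} and derive an approximate energy balance. Section \ref{sec:stability} proves \emph{ii)} and the stability of minimality, and Section \ref{sec:proof} concludes. The counterexample is in Appendix \ref{sec:example}.

\section{Setting and main result}\label{sec:setting}

The setting is that of \cite{FSS}, except that the dimension $d\ge2$ is arbitrary.

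\subsection{Basic notation}
\begin{itemize}
\item $\Omega\subseteq\Omega'\subset\R^d$ are bounded Lipschitz domains, and $D:=\Omega'\setminus\overline\Omega$. Norms and essential boundaries $\partial^*$ refer to $\Omega'$ unless stated otherwise.
\item $|A|$ is the volume of $A$, $\Ha:=\Ha^{d-1}$, and $\alpha$ is the volume of the unit ball of $\R^{d-1}$. Inclusions between $(d-1)$-dimensional sets are meant up to $\Ha$-null sets.
\item For a finite measure $\mu$ we put $\theta_\mu(x):=\lim_{r\to0}\mu(\overline{B}_r(x))/(\alpha r^{d-1})$. If $\Sigma$ is rectifiable and $\Ha(\Sigma)<\infty$, the limit exists $\Ha$-a.e.\ on $\Sigma$, and $\int_\Sigma\theta_\mu\dd\Ha\le\mu(\Sigma)$.
\item A \emph{rigid motion} is an affine map with skew-symmetric gradient.
\item $\gsbv^2_2$ is the space of all $z\in\gsbv^2(\Omega';\R^d)$ with $\nabla z\in\gsbv^2(\Omega';\R^{d\times d})$. It is a subspace of $\gsbd^2(\Omega')$. We set
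\[
S_z:=J_z\cup J_{\nabla z},\qquad \A(g):=\{z\in\gsbv^2_2\colon z=g\text{ on }D\},
\]
and $\Wc$ is the set of $z\in\gsbv_2^2$ for which $z$, $\nabla z$, and $\nabla^2z$ are bounded.
\item The spaces $\gsbv^2_2$ and $\gsbd^2$ are stable under multiplication by characteristic functions of sets of finite perimeter. They are stable under multiplication by $\varphi\in C^\infty_c$ if the function is square integrable on $\supp\nabla\varphi$.
\end{itemize}

\subsection{The nonlinear evolution}
Fix $\kappa>0$ and $\beta\in(2/3,1)$. Let $W\colon\R^{d\times d}\to[0,\infty)$ satisfy
\begin{itemize}
\item[(W1)] $|W(X)-W(Y)|\le C(1+|X|+|Y|)|X-Y|$, and $W$ is $C^3$ near $\SO(d)$;
\item[(W2)] $W(RX)=W(X)$ for $R\in\SO(d)$;
\item[(W3)] $W\ge c\dist^2(\cdot,\SO(d))$ with $c>0$, and $W=0$ on $\SO(d)$.
\end{itemize}
The elastic energy stored by the deformation $y=\id+\eps z$ in a set $A$ is
\[
\Phi_\eps(z;A):=\int_A\eps^{-2}W(\Id+\eps\nabla z)+\eps^{2-2\beta}|\nabla^2z|^2\dd x,\qquad\Phi_\eps(z):=\Phi_\eps(z;\Omega').
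\]
The load is $h\in W^{1,1}((0,1);H^2(\Omega';\R^d))\cap L^\infty((0,1);W^{2,\infty}(\Omega';\R^d))$, with time derivative $\dot h$. The parameter $\eps$ runs through a null sequence. The grids $I_\eps=\{0=t^\eps_0<\dots<t^\eps_{n(\eps)}=1\}$ are nested and their mesh size tends to zero. We write $I_\infty:=\bigcup_\eps I_\eps$ and $t_\eps:=\max (I_\eps\cap[0,t])$.

A \emph{discrete evolution} is a map $y_\eps(t)=\id+\eps\bar u_\eps(t)$ with $\bar u_\eps(t)=\bar u_\eps(t_\eps)\in\A(h(t_\eps))$ such that, for $n\ge1$,
\begin{equation}\label{eq:scheme}
\bar u_\eps(t_n^\eps)\quad\text{minimizes}\quad\Phi_\eps(z)+\kappa\Ha\big(S_z\setminus\Gamma_\eps(t^\eps_{n-1})\big)\quad\text{among }z\in\A(h(t^\eps_n)).
\end{equation}
Here the crack and the total energy are
\[
\Gamma_\eps(t):=\bigcup_{\tau\le t}S_{\bar u_\eps(\tau)},\qquad\E_\eps(t):=\Phi_\eps(\bar u_\eps(t))+\kappa\Ha(\Gamma_\eps(t)).
\]
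These are the evolutions constructed in \cite[Sect.~2.2]{FSS}, written in terms of displacements.

\subsection{The linear evolution}
Let $\C:=\mathrm D^2W(\Id)$ and $Q(X):=\C X:X$. By (W2) and (W3), $\C$ vanishes on skew-symmetric matrices and is positive definite on symmetric ones. We set
\[
\langle u,v\rangle:=\int_{\Omega'}\C e(u):e(v)\dd x,\qquad F(u):=\tfrac12\langle u,u\rangle,\qquad E(u):=F(u)+\kappa\Ha(J_u).
\]
We call $v\in\gsbd^2(\Omega')$ \emph{admissible at time $t$} if $v=h(t)$ on $D$.

\begin{definition}\label{def:evolution}
Let $u_0$ minimize $E$ among the functions admissible at time $0$. A \emph{linear quasistatic fracture evolution} starting from $u_0$ is a family $(u(t),\Gamma(t))_{t\in[0,1]}$ such that
\begin{itemize}
\item[(i)] $u(0)=u_0$ and $\Gamma(0)=J_{u_0}$;
\item[(ii)] $u(t)$ is admissible at time $t$, $J_{u(t)}\subseteq\Gamma(t)$, and $e(u)\in L^\infty((0,1);L^2)$;
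\item[(iii)] $\Gamma(s)\subseteq\Gamma(t)$ for $s\le t$;
\item[(iv)] $F(u(t))\le F(v)+\kappa\Ha(J_v\setminus\Gamma(t))$ for all $v$ admissible at time $t$;
\item[(v)] the total energy $\E(t):=F(u(t))+\kappa\Ha(\Gamma(t))$ satisfies $\E(t)=\E(0)+\int_0^t\langle u,\dot h\rangle\dd\tau$.
\end{itemize}
\end{definition}

\subsection{Main result}
Let $B(t)\subseteq\Omega$ be the largest set with $\partial^*B(t)\subseteq\Gamma(t)$, that is, the part of the body which has come loose. (The sets with this property are closed under unions and $L^1$-limits, so there is a largest one.) Let $G(t):=\Omega'\setminus B(t)$. We write $y_\eps(t)\rightsquigarrow u(t)$ if
\begin{gather}
\bar u_\eps(t)\to u(t)\quad\text{and}\quad e(\bar u_\eps(t))\to e(u(t))\quad\text{in measure on }G(t),\label{eq:convG}\\
\eps^{-2}\int_{B(t)}\dist^2(\nabla y_\eps(t),\SO(d))\dd x\to0.\label{eq:convB}
\end{gather}

\begin{theorem}[Linearization]\label{thm:main}
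Let $u_0$ minimize $E$ among the functions admissible at time $0$. Let $y_\eps$ be discrete evolutions such that $\bar u_\eps(0)\to u_0$ in measure on $\Omega'$ and $\limsup_{\eps\to0}\E_\eps(0)\le E(u_0)$. Then there are a subsequence, a linear quasistatic fracture evolution $(u,\Gamma)$ starting from $u_0$, and an at most countable set $N\subset[0,1]\setminus I_\infty$ with the following properties.
\begin{itemize}
\item[(a)] For every $t\in[0,1]$,
\[
y_\eps(t)\rightsquigarrow u(t),\qquad\E_\eps(t)\to\E(t),\qquad\Ha(\Gamma_\eps(t))\to\Ha(\Gamma(t)).
\]
\item[(b)] Let $\Gamma^\circ(t):=\bigcup_{\tau\in I_\infty,\,\tau\le t}J_{u(\tau)}$. Then $\Gamma(t)=\Gamma^\circ(t)$ for $t\notin N$, and $\Gamma(t)=\Gamma^\circ(t)\cup J_{u(t)}$ for $t\in N$.
\item[(c)] After a change of $u(t)$ for $t\in N$ only, $(u,\Gamma^\circ)$ is also a linear quasistatic fracture evolution, with the same total energy at every time.
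\end{itemize}
\end{theorem}

\begin{remark}\label{rem:N}
For $d=2$, this is \cite[Thm.~2.2 and Rem.~2.3(ii)]{FSS}, except that the statement there has $N=\emptyset$. That is false in general, see Appendix \ref{sec:example}. The reason is that $\Ha(\Gamma^\circ(\cdot))$ is only left continuous outside $I_\infty$, whereas \cite[Rem.~7.2]{FSS} takes it to be continuous there. Our set $N$ consists of the times $t\notin I_\infty$ at which $\lim_\eps\Ha(\Gamma_\eps(\cdot))$ is not left continuous. It is therefore empty whenever the conclusions of \cite{FSS} hold along the subsequence.
\end{remark}

\section{Preliminaries: Lipschitz graphs, compactness, and density}\label{sec:prelim}

\subsection{Cracks of multiplicity one}
Given a ball $B_r(x)$ and a unit vector $\nu$, we use orthonormal coordinates $z=(z',z_d)$ with origin $x$ and $e_d=\nu$. We say that a set $J$ \emph{$\eta$-cuts} $B_r(x)$ across $\nu$ if there is a $1$-Lipschitz function $f\colon\R^{d-1}\to[-\eta r,\eta r]$ with
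\[
\Ha\big(\{z'\colon|z'|<(1-\eta)r,\ (z',f(z'))\notin J\}\big)\le\eta r^{d-1}.
\]

\begin{lemma}\label{lem:graph}
For every $\eta\in(0,1)$ there is $\delta=\delta(\eta)>0$ such that the following holds. If $a$ is a unit vector and $w\in\gsbd^2(B_1)$ satisfies
\[
\int_{B_1}|e(w)|+\min\{|w-a\chi_{\{z_d>0\}}|,1\}\dd z\le\delta,\qquad\Ha(J_w)\le(1+\delta)\alpha,
\]
then $J_w$ $\eta$-cuts $B_1$ across $e_d$.
\end{lemma}

\begin{proof}
Let $w_n$ and $a_n$ satisfy the assumptions with $\delta=1/n$. It suffices to show that some $J_n:=J_{w_n}$ $\eta$-cuts $B_1$, so we may pass to subsequences freely. Let $a_n\to a$, $w:=a\chi_{\{z_d>0\}}$, and $\Delta:=B_1\cap\{z_d=0\}$. Let $\nu_n$ be the normal of $J_n$.

\emph{Step 1 (Counting intersections).} We measure sets of chords $\ell=B_1\cap(y+\R\xi)$, where $\xi\in\mathbb S^{d-1}$ and $y\in\xi^\perp$, by $\mathrm dy\dd\xi$. Put $M_n(\ell):=\#(\ell\cap J_n)$ and $M(\ell):=\#(\ell\cap\Delta)$. For a rectifiable set $J\subset B_1$ with normal $\nu$, the area formula gives
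\begin{equation}\label{eq:crofton}
\int_{\xi^\perp}\#(\ell\cap J)\dd y=\int_J|\nu\cdot\xi|\dd\Ha,\qquad\iint\#(\ell\cap J)\dd y\dd\xi=c_d\Ha(J).
\end{equation}
By Fubini's theorem we may assume that, on a.e.\ chord, $w_n\to w$ in measure and $\int_\ell|e(w_n)|\to0$. By the slicing properties of $\gsbd$ \cite{DM}, this integral bounds the oscillation of $w_n\cdot\xi$ on each component of $\ell\setminus J_n$. Since $a\cdot\xi\neq0$ for a.e.\ $\xi$, almost every chord crossing $\Delta$ contains points of $J_n$ which converge to the crossing point. By \eqref{eq:crofton} and Fatou's lemma,
\begin{equation}\label{eq:lsc}
\liminf_n\Ha(J_n\cap O)\ge\Ha(\Delta\cap O)\quad\text{for all open }O.
\end{equation}
Moreover, $\iint(M-M_n)^+\to0$ by dominated convergence, while $\iint M_n\le(1+\frac1n)\iint M$. Hence $M_n\to M$ in $L^1$. We may assume that $M_n\to M$ also almost everywhere, and in $L^1(\xi^\perp)$ for a.e.\ $\xi$.

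By \eqref{eq:crofton}, $\int_{J_n}|\nu_n\cdot\xi|\dd\Ha\to\alpha|\xi_d|$ for a.e.\ $\xi$, and by equicontinuity for all $\xi$. Taking $\xi=e_d$, we get
\begin{equation}\label{eq:tilt}
\int_{J_n}(1-|\nu_n\cdot e_d|)\dd\Ha\to0.
\end{equation}
Consequently, for a.e.\ $\xi$ and all Borel sets $Y_n\subset\xi^\perp$,
\begin{equation}\label{eq:small}
\Ha(Y_n)\to0\quad\Longrightarrow\quad\Ha\big(J_n\cap(Y_n+\R\xi)\big)\to0.
\end{equation}
Indeed, the integral of $|\nu_n\cdot\xi|$ over the last set is $\int_{Y_n}M_n\dd y\to0$, and by \eqref{eq:tilt} we have $|\nu_n\cdot\xi|\ge|\xi_d|/2$ outside a set of vanishing measure.

\emph{Step 2 (Good chords and good points).} Let $\sigma>0$. For given $n$, call a chord \emph{good} if
\begin{itemize}
\item either $M_n=M=0$, and $|(w_n-w)\cdot\xi|\le\sigma$ a.e.\ on $\ell$,
\item or $M_n=M=1$, and $|(w_n-a)\cdot\xi|\le\sigma$ a.e.\ on the part of $\ell$ above the point $\ell\cap J_n$, while $|w_n\cdot\xi|\le\sigma$ a.e.\ on the part below it.
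\end{itemize}
By Step 1, almost every chord is good for large $n$, whatever $\sigma$ is. So for a.e.\ $\xi$, the set $Y_n^\xi\subset\xi^\perp$ of bad chords has vanishing measure and \eqref{eq:small} holds. Fix a basis $\xi_1,\dots,\xi_d$ of such directions, independently of $\sigma$, and put
\[
U_n:=\bigcup_i(Y_n^{\xi_i}+\R\xi_i),\qquad Z:=\big\{b\in\R^d\colon b\cdot\xi_i\in\{0,a\cdot\xi_i\}\text{ for all }i\big\}.
\]
The set $Z$ is finite and contains $0$ and $a$. With $C_0$ depending only on the basis,
\begin{equation}\label{eq:Z}
\dist(w_n,Z)\le C_0\sigma\quad\text{a.e.\ in }B_1\setminus U_n.
\end{equation}
Let $J_n'$ be the set of all $x\in J_n$ with $|x|<1-\eta$ and $|x_d|<\eta$ such that
\begin{itemize}
\item[(i)] the directions of the bad chords through $x$ have measure at most $\sigma$;
\item[(ii)] $|U_n\cap B_r(x)|\le\sigma r^d$ for all $r>0$.
\end{itemize}
The points of $J_n$ violating (i) have vanishing measure: apply \eqref{eq:small} to $Y_n^\xi$, integrate in $\xi$, and use Markov's inequality. If $x$ violates (ii), then for some $i$ the maximal function of $\chi_{Y_n^{\xi_i}}$ exceeds $\sigma/(2d\alpha)$ at the projection of $x$ onto $\xi_i^\perp$. By the weak $L^1$ estimate and \eqref{eq:small}, these points have vanishing measure too. So \eqref{eq:lsc} and \eqref{eq:tilt} give
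\begin{equation}\label{eq:most}
\liminf_n\int_{J_n'}|\nu_n\cdot e_d|\dd\Ha\ge\alpha(1-\eta)^{d-1}.
\end{equation}

\emph{Step 3 (Good points lie on a graph).} Suppose that $x,\tilde x\in J_n'$ satisfy $\tilde x_d-x_d>|\tilde x'-x'|$, and let $r:=|\tilde x-x|<4\eta$. The ball $B^*$ of radius $r/4$ about their midpoint lies in $B_1\cap B_r(x)\cap B_r(\tilde x)$, above $x$ and below $\tilde x$. For $z\in B^*$, let $\xi$ and $\tilde\xi$ be the directions of $z-x$ and $z-\tilde x$. The set
\[
\Xi:=\big\{\zeta\in\mathbb S^{d-1}\colon|(b-\tilde b)\cdot\zeta|\le(C_0+1)\sigma\text{ for some distinct }b,\tilde b\in Z\big\}
\]
has measure at most $C\sigma$. Hence, by (i) and (ii), all $z\in B^*$ outside a set of volume $C\sigma r^d$ have the following properties: $z\notin U_n$, the chords joining $z$ to $x$ and to $\tilde x$ are good, and $\xi,\tilde\xi\notin\Xi$. Here $C$ depends only on $a$ and the basis. We fix $\sigma$ so small that such $z$ form a set of positive volume. For almost all of them,
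\[
|(w_n(z)-a)\cdot\xi|\le\sigma,\qquad|w_n(z)\cdot\tilde\xi|\le\sigma,\qquad|w_n(z)-b|\le C_0\sigma\ \text{ for some }b\in Z,
\]
the last by \eqref{eq:Z}. Now $\xi\notin\Xi$ forces $b=a$, and $\tilde\xi\notin\Xi$ forces $b=0$. This is a contradiction.

Thus $J_n'$ lies on the graph of a $1$-Lipschitz function $\R^{d-1}\to[-\eta,\eta]$. The integral in \eqref{eq:most} is the measure of the projection of $J_n'$, which is a subset of $\{|z'|<1-\eta\}$. So $J_n$ $\eta$-cuts $B_1$ for large $n$.
\end{proof}

\subsection{Compactness}

\begin{theorem}[{\cite[Thm.~1.1]{CC23}}]\label{thm:compact}
Let $w_n\in\gsbd^2(\Omega')$ with $\|e(w_n)\|_{L^2}+\Ha(J_{w_n})\le C$. Along a subsequence, there are a Caccioppoli partition $(P_j)_{j\ge0}$ of $\Omega'$, rigid motions $a_n^j$ with $\|a_n^i-a_n^j\|_{L^\infty}\to\infty$ for $i\ne j$, and $w\in\gsbd^2(\Omega')$ such that $w_n-a_n^j\to w$ a.e.\ in $P_j$ and $e(w_n)\rightharpoonup e(w)$ in $L^2$.
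\end{theorem}

We add three normalizations. First, after a further extraction, $|e(w_n)|$ converges weakly in $L^2$, the quotients $(a_n^i-a_n^j)/\|a_n^i-a_n^j\|_{L^\infty}$ converge, and each $(a_n^j)_n$ either converges or tends to infinity in norm. Second, at most one of these sequences converges, so we may assume $a_n^0=0$ if we allow $P_0=\emptyset$. Then $P_0$ contains every set on which $w_n$ converges in measure. Third, we may assume that $\partial^*P_j\subseteq J_w$ for all $j$. To achieve this, add to $w$ on $P_1,P_2,\dots$ successively constants of norm at most one, each avoiding a countable set, and adjust $a_n^j$. In this situation we call $w$ a \emph{limit of $(w_n)$ modulo rigid motions}.

\begin{lemma}\label{lem:blowup}
Let $w$ be a limit of $(w_n)$ modulo rigid motions. Let $\mu$ be a finite measure with $\limsup_n\Ha(J_{w_n}\cap K)\le\mu(K)$ for all compact $K$. Then, for $\Ha$-a.e.\ $x\in J_w$ and all $\eta\in(0,1)$:
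\begin{itemize}
\item[(a)] if $\theta_\mu(x)<1+\delta(\eta)$, then $J_{w_n}$ $\eta$-cuts $B_r(x)$ across $\nu_w(x)$ for all small $r$ and all $n\ge n(r)$;
\item[(b)] $\theta_\mu(x)\ge1$.
\end{itemize}
In particular, $\Ha\llcorner J_w\le\mu$.
\end{lemma}

\begin{proof}
By \cite[Thm.~4.17]{AFP}, a.e.\ $x\in J_w$ is a density point of some $P_i$ or lies in some $\partial^*P_i\cap\partial^*P_j$ with $i\ne j$. In the first case put $\tilde w_n:=w_n-a_n^i$. In the second put $\tilde w_n:=(w_n-a_n^i)/\|a_n^j-a_n^i\|_{L^\infty}$. The latter converges to $0$ on $P_i$ and to a nonzero rigid motion on $P_j$. The zero set of a nonzero rigid motion has dimension at most $d-2$, so we may assume that it does not contain $x$.

In both cases $\tilde w_n$ converges a.e.\ on a set of density one at $x$, and the limit has a jump at $x$ with normal $\nu_w(x)$. After subtracting a constant and multiplying by a constant, its one-sided limits are $0$ and a unit vector $a$. If $g$ is the weak limit of $|e(w_n)|$, then $r^{1-d}\int_{B_r(x)}g\to0$ for $\Ha$-a.e.\ $x$. So if $\theta_\mu(x)<1+\delta(\eta)$, then $\tilde w_n(x+r\,\cdot)$ satisfies the assumptions of Lemma \ref{lem:graph} for small $r$ and $n\ge n(r)$. This proves (a). If $\theta_\mu(x)<1$, then (a) gives $\alpha\theta_\mu(x)\ge\alpha(1-\eta)^{d-1}-\eta$ for every $\eta$, which is absurd.
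\end{proof}

\subsection{Cutoff functions and density}

\begin{theorem}[{\cite[Thm.~3.2]{CCS}; see \cite{CFI} for $d=2$}]\label{thm:korn}
There are $c,C>0$ depending only on $d$ with the following property. If $w\in\gsbd^2(B_r)$ and $\Ha(J_w)\le cr^{d-1}$, then there are a set $A\subset B_r$ of perimeter at most $C\Ha(J_w)$ and $\tilde w\in H^1(B_{r/2};\R^d)$ such that $\tilde w=w$ on $B_{r/2}\setminus A$ and $\|e(\tilde w)\|_{L^2(B_{r/2})}\le C\|e(w)\|_{L^2(B_r)}$.
\end{theorem}

We use this only through the next corollary, which allows us to multiply by cutoff functions.

\begin{corollary}\label{cor:cutoff}
Let $K\subset O\subseteq\Omega'$ with $K$ compact and $O$ open. Let $w_n\in\gsbd^2(O)$ tend to zero in measure, with $e(w_n)$ bounded in $L^2(O)$. Then there are sets $A_n\Subset O$ with $|A_n|+\Ha(\partial^*A_n)\le C(d)\Ha(J_{w_n}\cap O)$ such that
\[
\|w_n\|_{L^2(K\setminus A_n)}\to0,\qquad\limsup_n\|\nabla w_n\|_{L^2(K\setminus A_n)}<\infty.
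\]
\end{corollary}

\begin{proof}
Cover $K$ by finitely many balls $B_{r/2}(x_i)$, $r\le1$, such that the balls $B_r(x_i)\Subset O$ have overlap bounded in terms of $d$. It suffices to treat one ball. If $\Ha(J_{w_n}\cap B_r)>cr^{d-1}$, take $A_n=B_r$. For the other $n$, take $A_n$ and $\tilde w_n$ from Theorem \ref{thm:korn}. Decreasing $c$, we have $|A_n|\le|B_{r/2}|/2$ by the isoperimetric inequality. So $|\tilde w_n|\le1$ on a quarter of $B_{r/2}$ for large $n$, and by Korn's inequality $\tilde w_n$ is bounded in $H^1(B_{r/2})$. In particular $|w_n|^2\chi_{B_{r/2}\setminus A_n}$ is equi-integrable, and thus tends to zero in $L^1$.
\end{proof}

\begin{theorem}[{\cite[Thm.~1.1]{CC19} followed by \cite[Thm.~1.1]{Cri}}]\label{thm:density}
For $v\in\gsbd^2(\Omega')$ there are $v_k\in\Wc$ with $v_k\to v$ in measure, $e(v_k)\to e(v)$ in $L^2$, and $\Ha(S_{v_k}\setminus J_v)\to0$.
\end{theorem}

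\begin{lemma}\label{lem:density}
If $v=0$ on $D$, then in Theorem \ref{thm:density} one can take $v_k=0$ on $D$.
\end{lemma}

\begin{proof}
Let $\Sigma:=\Omega'\cap\partial\Omega$ and $\eta>0$. Choose a compact set $K\subset\Sigma\setminus J_v$ with $\Ha(\Sigma\setminus(J_v\cup K))<\eta$. We first make $v$ vanish near $K$. As $\Omega$ is Lipschitz, $K$ is covered by open sets $O_1,\dots,O_m\Subset\Omega'$ such that $(K\cap\overline{O_i})+\tau\xi_i\subset D$ for some vectors $\xi_i$ and all small $\tau>0$. Intersecting them with a small neighborhood of $K$, we get $\sum_i\Ha(J_v\cap\overline{O_i})<\eta$. Take $\varphi_i\in C_c^\infty(O_i)$ with $\sum_i\varphi_i=1$ near $K$. As $\tau\to0$, the functions $w_\tau^i:=v(\cdot+\tau\xi_i)-v$ tend to zero in measure on $O_i$, and their strains tend to zero in $L^2(O_i)$. Let $A_\tau$ be the union of the sets which Corollary \ref{cor:cutoff} gives for $w^i_\tau$ and $\supp\varphi_i\subset O_i$. For small $\tau$,
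\[
\tilde v:=\chi_{\Omega'\setminus A_\tau}\Big(v+\sum\nolimits_i\varphi_iw_\tau^i\Big)
\]
vanishes on an open set $O\supset K$, and
\[
\Ha(J_{\tilde v}\setminus J_v)+|A_\tau|+\|\tilde v-v\|_{L^2(\Omega'\setminus A_\tau)}+\|e(\tilde v)-e(v)\|_{L^2(\Omega'\setminus A_\tau)}\le C\eta.
\]

Now approximate $\tilde v$ by $\tilde v_k$ as in Theorem \ref{thm:density}, and take $\zeta\in C_c^\infty(O)$ with $\zeta=1$ near $K$. Corollary \ref{cor:cutoff}, for $\tilde v_k$ and $\supp\zeta\subset O$, gives sets $A_k'$ of vanishing volume and perimeter. The functions $v_k:=\chi_{\Omega\setminus A_k'}(1-\zeta)\tilde v_k\in\Wc$ vanish on $D$. They satisfy $v_k\to\chi_\Omega\tilde v$ in measure, $e(v_k)\to\chi_\Omega e(\tilde v)$ in $L^2$, and $S_{v_k}\subseteq S_{\tilde v_k}\cup\partial^*A_k'\cup(\Sigma\setminus K)$. Hence $\limsup_k\Ha(S_{v_k}\setminus J_v)\le C\eta$. Since $\chi_\Omega v=v$, a diagonal argument as $\eta\to0$ concludes the proof.
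\end{proof}

\section{Estimates for the nonlinear evolution}\label{sec:estimates}

From now on the assumptions of Theorem \ref{thm:main} are in force. Up to and including Lemma \ref{lem:upper}, $o(1)$ denotes quantities which vanish as $\eps\to0$, uniformly in the times and competitors involved.

\subsection{Reduction to a quadratic energy}
Fix $\gamma\in(2/3,\beta)$ and let
\[
F_\eps(z):=F(z)+\eps^{2-2\beta}\|\nabla^2z\|^2_{L^2},\qquad V(s,t):=\int_s^t\|\dot h\|_{H^2}\dd\tau.
\]
If $F_\eps(z)\le C$ and $g\in H^2$, expanding the square gives
\begin{equation}\label{eq:shift}
|F_\eps(z+g)-F_\eps(z)-\langle z,g\rangle|\le C(\eps^{1-\beta}+\|g\|_{H^2})\|g\|_{H^2}.
\end{equation}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $z\in\A(h(t))$ with $\eps^{1-\beta}\|\nabla^2z\|_{L^2}\le C$. There is a set $\omega$ with $\{|\nabla z|\le\eps^{\gamma-1}\}\subseteq\omega\subseteq\{|\nabla z|\le2\eps^{\gamma-1}\}$ such that, for small $\eps$, the function
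\[
z^*:=\chi_\omega z+\chi_{\Omega'\setminus\omega}\,\eps^{-1}e_1
\]
lies in $\A(h(t))$ and satisfies
\[
\Ha(S_{z^*}\setminus S_z)=o(1),\qquad F_\eps(z^*)\le F_\eps(z),\qquad\Phi_\eps(z;\omega)=\Phi_\eps(z^*)=F_\eps(z^*)+o(1).
\]
\end{lemma}

The large constant $\eps^{-1}e_1$ will let us recognize the discarded region in the limit.

\begin{proof}
The function $g:=\min\{|\nabla z|,2\eps^{\gamma-1}\}$ lies in $\mathrm{SBV}(\Omega')$, with $J_g\subseteq S_z$ and $|\nabla g|\le|\nabla^2z|$. By the coarea formula, $\int\Ha(\partial^*\{g\le s\}\setminus S_z)\dd s\le C\eps^{\beta-1}$. So for some $s\in(\eps^{\gamma-1},2\eps^{\gamma-1})$ the set $\omega:=\{g\le s\}$ satisfies $\Ha(\partial^*\omega\setminus S_z)\le C\eps^{\beta-\gamma}$. It contains $D$ for small $\eps$, as $\nabla h$ is bounded. It remains to note that, by Taylor's formula,
\begin{equation}\label{eq:taylor}
\big|\eps^{-2}W(\Id+\eps\nabla z)-\tfrac12Q(e(z))\big|\le C\eps^{3\gamma-2}\quad\text{on }\omega.\qedhere
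\end{equation}
\end{proof}

Testing \eqref{eq:scheme} with $h(t_n^\eps)$, and using the bound on $\E_\eps(0)$, we get $\Phi_\eps(\bar u_\eps(t))\le C$. So Lemma \ref{lem:trunc} applies to $\bar u_\eps(t)$ and gives a set $\omega_\eps(t)=\omega_\eps(t_\eps)$. We define
\[
u_\eps(t):=\bar u_\eps(t)^*+h(t)-h(t_\eps)\in\A(h(t)).
\]
The correction $h(t)-h(t_\eps)$ is $o(1)$ in $H^2$, so by \eqref{eq:shift} it changes $F_\eps$ by $o(1)$.

\begin{lemma}[Almost minimality]\label{lem:min}
For all $t\in[0,1]$ we have $\Ha(S_{u_\eps(t)}\setminus\Gamma_\eps(t))=o(1)$ and
\begin{gather}
\Phi_\eps(\bar u_\eps(t);\Omega'\setminus\omega_\eps(t))=o(1),\qquad\Phi_\eps(\bar u_\eps(t))=F_\eps(u_\eps(t))+o(1),\label{eq:same}\\
F_\eps(u_\eps(t))\le F_\eps(z)+\kappa\Ha(S_z\setminus\Gamma_\eps(t))+o(1)\quad\text{for all }z\in\A(h(t)).\label{eq:min}
\end{gather}
Moreover, $u_\eps(0)\to u_0$ in measure.
\end{lemma}

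\begin{proof}
The first claim is part of Lemma \ref{lem:trunc}. Next we show that
\begin{equation}\label{eq:minnl}
\Phi_\eps(\bar u_\eps(t))\le\Phi_\eps(z)+\kappa\Ha(S_z\setminus\Gamma_\eps(t))+o(1)\quad\text{for all }z\in\A(h(t_\eps)).
\end{equation}
For $t_\eps>0$ this follows from \eqref{eq:scheme}. For $t_\eps=0$ we may assume $\Phi_\eps(z)\le C$, and then it follows from
\[
\Phi_\eps(z)+\kappa\Ha(S_z)\ge E(z^*)-o(1)\ge E(u_0)-o(1)\ge\E_\eps(0)-o(1).
\]
Testing \eqref{eq:minnl} with $\bar u_\eps(t)^*$ gives \eqref{eq:same}. For \eqref{eq:min} we may assume $F_\eps(z)\le C$, and we test \eqref{eq:minnl} with $(z+h(t_\eps)-h(t))^*$.

Finally, let $z:=\bar u_\eps(0)$ and $l>0$. For $x$ outside a set of volume $Cl$, the segment $[x,x+le_i]$ does not meet $S_z\cup\partial\Omega'$. For a.e.\ such $x$, slicing gives
\[
|\partial_iz(x)|\le l^{-1}|z(x+le_i)-z(x)|+\int_0^l|\nabla^2z|(x+se_i)\dd s.
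\]
After multiplication by $\eps^{1-\gamma}$, the first term on the right tends to zero in measure, and the second is $O(\eps^{\beta-\gamma})$ in $L^1$. As $l$ is arbitrary, $|\Omega'\setminus\omega_\eps(0)|\to0$. This proves the last claim.
\end{proof}

\subsection{Approximate energy balance}

\begin{lemma}\label{lem:upper}
For $s\le t$ we have $\E_\eps(t)\le\E_\eps(s)+\int_s^t\langle u_\eps,\dot h\rangle\dd\tau+o(1)$.
\end{lemma}

\begin{proof}
For small $|Y|$ we have
\begin{align*}
W(\Id+X+Y)&\le W(\Id+X)+\C X:Y+C|X|^2|Y|+C|Y|^2&&\text{if $|X|$ is small},\\
W(X+Y)&\le W(X)+C\sqrt{W(X)}\,|Y|+C|Y|^2&&\text{for all }X.
\end{align*}
The first inequality is Taylor's formula. The second follows from (W3), combined with Taylor's formula near $\SO(d)$ and with (W1) elsewhere.

Let $s<t$ be consecutive points of $I_\eps$, and put $z:=\bar u_\eps(s)$ and $g:=h(t)-h(s)$. We test \eqref{eq:scheme} with $z+g$, and use the two inequalities with $Y=\eps\nabla g$, on $\omega_\eps(s)$ and on its complement respectively. By \eqref{eq:same},
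\begin{align*}
\E_\eps(t)-\E_\eps(s)&\le\Phi_\eps(z+g)-\Phi_\eps(z)\\
&\le\langle z^*,g\rangle+C\Big(\eps^{2\gamma-1}+\Phi_\eps(z;\Omega'\setminus\omega_\eps(s))^{1/2}+\eps^{1-\beta}+\|g\|_{H^2}\Big)\|g\|_{H^2}\\
&\le\int_s^t\langle u_\eps,\dot h\rangle\dd\tau+o(1)V(s,t).
\end{align*}
Summation gives the claim for $s,t\in I_\eps$. Replacing general $s,t$ by $s_\eps,t_\eps$ changes the integral by $o(1)$.
\end{proof}

In particular, the nondecreasing functions $\lambda_\eps(t):=\Ha(\Gamma_\eps(t))$ are uniformly bounded. By Helly's theorem we may assume that $\lambda_\eps\to\lambda$ pointwise on $[0,1]$. Put
\[
\rho(s,t):=\big(\lambda(t)-\lambda(s)+V(s,t)\big)^{1/2}V(s,t).
\]
Errors of this size disappear in Riemann sums: for $t_0<\dots<t_m$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:riemann}
\sum\nolimits_k\rho(t_{k-1},t_k)\le C\max\nolimits_kV(t_{k-1},t_k)^{1/2}.
\end{equation}
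Let $u_\eps^{s,t}:=u_\eps(t)+h(s)-h(t)\in\A(h(s))$. The next lemma says that this later state is almost optimal at the earlier time $s$.

\begin{lemma}\label{lem:balance}
For fixed $s<t$, as $\eps\to0$,
\begin{gather}
F_\eps(u_\eps^{s,t})+\kappa(\lambda(t)-\lambda(s))\le F_\eps(u_\eps(s))+C\rho(s,t)+o(1),\label{eq:back}\\
\E_\eps(t)=\E_\eps(0)+\int_0^t\langle u_\eps,\dot h\rangle\dd\tau+o(1).\label{eq:balance}
\end{gather}
\end{lemma}

\begin{proof}
We test \eqref{eq:min} at time $s$ with $u_\eps^{s,t}$, and at time $t$ with $\frac12(u_\eps(t)+u_\eps^{t,s})$. Using the parallelogram identity in the second case, we get, uniformly in $s\le t$,
\begin{align}
F_\eps(u_\eps(s))&\le F_\eps(u_\eps^{s,t})+\kappa(\lambda_\eps(t)-\lambda_\eps(s))+o(1),\label{eq:forward}\\
\tfrac12F_\eps(u_\eps(t)-u_\eps^{t,s})&\le F_\eps(u_\eps^{t,s})-F_\eps(u_\eps(t))+o(1).\notag
\end{align}
Together with \eqref{eq:shift}, these give $F(u_\eps(t)-u_\eps(s))\le C(\lambda_\eps(t)-\lambda_\eps(s)+V(s,t))+o(1)$. We use this with every $\tau\in[s,t]$ in place of $s$. Applying \eqref{eq:shift} once more, we find for fixed $s<t$ that
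\[
\Big|F_\eps(u_\eps^{s,t})-F_\eps(u_\eps(t))+\int_s^t\langle u_\eps,\dot h\rangle\dd\tau\Big|\le C\rho(s,t)+o(1).
\]
Recall from \eqref{eq:same} that $\E_\eps=F_\eps(u_\eps)+\kappa\lambda_\eps+o(1)$. The last estimate and Lemma \ref{lem:upper} give \eqref{eq:back}. The last estimate and \eqref{eq:forward} give $\E_\eps(t)\ge\E_\eps(s)+\int_s^t\langle u_\eps,\dot h\rangle\dd\tau-C\rho(s,t)-o(1)$. Summing this over a fine partition of $[0,t]$, we obtain \eqref{eq:balance} from \eqref{eq:riemann} and Lemma \ref{lem:upper}.
\end{proof}

\section{Stability of minimality}\label{sec:stability}

Let $T$ be any countable set with $I_\infty\subseteq T\subset[0,1]$. In this section we consider any subsequence along which, for every $t\in T$,
\begin{equation}\label{eq:subseq}
(u_\eps(t))_\eps\text{ has a limit $u(t)$ modulo rigid motions,}\qquad\Ha\llcorner\Gamma_\eps(t)\stackrel{*}{\rightharpoonup}\mu_t\text{ in }\R^d.
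\end{equation}
Such subsequences exist by Theorem \ref{thm:compact} and a diagonal argument. Then $u(t)=h(t)$ on $D$, $u(0)=u_0$, $\mu_t(\R^d)=\lambda(t)$, and $\mu_s\le\mu_t$ for $s\le t$. For all $t\in[0,1]$ we set
\begin{equation}\label{eq:crack}
\Gamma(t):=\bigcup_{\tau\in T,\,\tau\le t}J_{u(\tau)}.
\end{equation}
By Lemma \ref{lem:blowup}, and since $F(u_0)+\kappa\lambda(0)\le\liminf_\eps\E_\eps(0)\le E(u_0)$,
\begin{equation}\label{eq:lower}
\Ha\llcorner\Gamma(t)\le\mu_t\quad\text{for }t\in T,\qquad\lambda(0)=\Ha(\Gamma(0)).
\end{equation}

\subsection{Cracks form with multiplicity one}

\begin{lemma}\label{lem:waste}
For $s<t$ in $T$ we have $(\mu_t-\mu_s)(\R^d\setminus\Gamma(s))\le\Ha(\Gamma(t)\setminus\Gamma(s))+C\rho(s,t)$.
\end{lemma}

\begin{proof}
We build a competitor at time $s$ which equals $u_\eps^{s,t}$ near $\Gamma(s)$, and which elsewhere jumps essentially only on $\Gamma(t)$.

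Let $P_j$ and $a_\eps^j$ be the partition and the rigid motions belonging to $u(t)$. Let $\tilde v_k$ approximate $u(t)-h(t)$ as in Lemma \ref{lem:density}. Choose $k(\eps)\to\infty$ so slowly that $\eps^{1-\beta}\|\nabla^2\tilde v_{k(\eps)}\|_{L^2}\to0$, and put
\[
v_\eps:=h(s)+\tilde v_{k(\eps)}+\sum_{j\le k(\eps)}a_\eps^j\chi_{P_j}\in\A(h(s)),\qquad w_\eps:=u_\eps^{s,t}-v_\eps.
\]
Then $w_\eps\to0$ in measure, $\Ha(S_{v_\eps}\setminus\Gamma(t))\to0$, and $e(v_\eps)$ converges strongly in $L^2$ to the weak limit of $e(u_\eps^{s,t})$.

Let $K\subseteq\Gamma(s)$ be compact, let $U\Subset\Omega'$ be an open neighborhood of $K$, and put $m:=\mu_t(U\setminus K)$. Take $\varphi\in C_c^\infty(U;[0,1])$ with $\varphi=1$ near $K$, and an open set $O$ with $\supp\nabla\varphi\subset O\Subset U\setminus K$. By \eqref{eq:lower}, $\limsup_\eps\Ha(J_{w_\eps}\cap O)\le2m$. So Corollary \ref{cor:cutoff}, for $w_\eps$ and $\supp\nabla\varphi\subset O$, gives sets $A_\eps$ with $|A_\eps|+\Ha(\partial^*A_\eps)\le Cm+o(1)$. Define $z_\eps\in\A(h(s))$ by
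\[
z_\eps:=v_\eps+\varphi w_\eps\ \text{ on }\Omega'\setminus A_\eps,\qquad z_\eps:=h(s)\ \text{ on }A_\eps.
\]
On $\Omega'\setminus A_\eps$, up to errors which vanish in $L^2$, the strain $e(z_\eps)$ equals $\varphi e(u_\eps^{s,t})+(1-\varphi)e(v_\eps)$, and $\eps^{1-\beta}\nabla^2z_\eps$ equals $\eps^{1-\beta}\varphi\nabla^2u_\eps^{s,t}$. By weak lower semicontinuity, $\int(1-\varphi)Q(e(v_\eps))\le\int(1-\varphi)Q(e(u_\eps^{s,t}))+o(1)$. Hence, by convexity,
\[
F_\eps(z_\eps)\le F_\eps(u_\eps^{s,t})+Cm+o(1).
\]
Since $S_{z_\eps}\subseteq(S_{u_\eps(t)}\cap\supp\varphi)\cup(S_{v_\eps}\setminus K)\cup\partial^*A_\eps$, we also have
\[
\Ha(S_{z_\eps}\setminus\Gamma_\eps(s))\le(\mu_t-\mu_s)(U)+\Ha(\Gamma(t)\setminus K)+Cm+o(1).
\]
We test \eqref{eq:min} at time $s$ with $z_\eps$ and add \eqref{eq:back}. The elastic energies cancel, and
\[
\lambda(t)-\lambda(s)\le(\mu_t-\mu_s)(U)+\Ha(\Gamma(t)\setminus K)+Cm+C\rho(s,t).
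\]
The left side is $(\mu_t-\mu_s)(\R^d)$, and $C$ does not depend on $K$ or $U$. Let $U\downarrow K$, and then let $\Ha(\Gamma(s)\setminus K)\to0$.
\end{proof}

\begin{corollary}\label{cor:birth}
Let $t\in T$. For $\Ha$-a.e.\ $x\in\Gamma(t)$,
\[
\theta(x):=\inf\{\theta_{\mu_\tau}(x)\colon\tau\in T,\ \tau\le t,\ x\in J_{u(\tau)}\}=1.
\]
\end{corollary}

\begin{proof}
We have $\theta\ge1$ by Lemma \ref{lem:blowup}(b). Take $0=t_0<\dots<t_m=t$ in $T$, and put $\Sigma_0:=\Gamma(0)$ and $\Sigma_k:=\Gamma(t_k)\setminus\Gamma(t_{k-1})$. On $\Sigma_k$ we have $\theta\le\theta_{\mu_{t_k}}$. Summation by parts, \eqref{eq:lower}, and Lemma \ref{lem:waste} give
\begin{align*}
\int_{\Gamma(t)}\theta\dd\Ha\le\sum_{k=0}^m\mu_{t_k}(\Sigma_k)&=\mu_0(\Gamma(t))+\sum_{k=1}^m(\mu_{t_k}-\mu_{t_{k-1}})\big(\Gamma(t)\setminus\Gamma(t_{k-1})\big)\\
&\le\Ha(\Gamma(t))+C\sum_{k=1}^m\rho(t_{k-1},t_k).
\end{align*}
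By \eqref{eq:riemann}, the last sum can be made arbitrarily small.
\end{proof}

\subsection{Passage to the limit in the minimality condition}

\begin{lemma}\label{lem:transfer}
Let $t\in T$, let $v\in\Wc$ with $v=0$ on $D$, and let $0<\eta<1/20$. For small $\eps$ there are $v_\eps\in\Wc$ with $v_\eps=0$ on $D$ such that $\|\nabla v_\eps\|_{L^\infty}+\|\nabla^2v_\eps\|_{L^\infty}\le C$, $|\{v_\eps\ne v\}|\le C\eta$, and
\[
\limsup_{\eps\to0}\Ha(S_{v_\eps}\setminus\Gamma_\eps(t))\le\Ha(S_v\setminus\Gamma(t))+C\eta.
\]
Here $C$ depends on $v$, but not on $\eta$ or $\eps$.
\end{lemma}

\begin{proof}
Let $x\in S_v\cap\Gamma(t)$, and let $\nu$ be the normal of $S_v$ at $x$, pointing out of $\Omega$ if $x\in\partial\Omega$. In the corresponding coordinates, put $B:=\overline B_r(x)$ and $R:=\{|z'|<(1-\eta)r,\ |z_d|<\eta r\}$. For $\Ha$-a.e.\ such $x$ and all small $r$, we have $B\subset\Omega'$ and:
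\begin{itemize}
\item[(1)] $\Ha(S_v\cap B)\ge\alpha r^{d-1}/2$ and $\Ha(S_v\cap B\setminus R)\le C\eta r^{d-1}$;
\item[(2)] either $B\subset\Omega$, or $B\cap\{z_d\ge\eta r\}\subset D$ and $\Ha(\partial\Omega\cap B)\le(\alpha+\eta)r^{d-1}$;
\item[(3)] for some $\tau\le t$ in $T$, the set $J_{u_\eps(\tau)}$ $\eta$-cuts $B_r(x)$ across $\nu$ for all small $\eps$.
\end{itemize}
Properties (1) and (2) hold since $S_v$ is rectifiable and $\Omega$ is Lipschitz. Property (3) follows from Corollary \ref{cor:birth} and Lemma \ref{lem:blowup}(a). By the Besicovitch covering theorem, finitely many disjoint balls of this kind cover $S_v\cap\Gamma(t)$ up to a set of measure $\eta$. By (1), their radii satisfy $\sum r^{d-1}\le C$, and the part of $S_v$ outside the cylinders $R$ has measure at most $\Ha(S_v\setminus\Gamma(t))+C\eta$. The cylinders have total volume at most $C\eta$, and outside them we put $v_\eps:=v$.

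Fix one cylinder $R$, and let $f_\eps$ be the Lipschitz function given by (3). We extend $v$ into $R$ from above and from below by
\[
v^\pm(z',\pm(\eta r-s)):=3v(z',\pm(\eta r+s))-2v(z',\pm(\eta r+2s)),\qquad0<s<2\eta r.
\]
This uses only values of $v$ in $B\setminus R$, so $\Ha(S_{v^\pm}\cap R)\le C\eta r^{d-1}$ by (1). On the face $\{z_d=\pm\eta r\}$, the traces of $v^\pm$ and $\nabla v^\pm$ agree with the outer traces of $v$ and $\nabla v$. In $R$ we put
\[
v_\eps:=v^+\ \text{ on }\{z_d>f_\eps(z')\},\qquad v_\eps:=\chi_\Omega v^-\ \text{ on }\{z_d<f_\eps(z')\}.
\]
If $B\not\subset\Omega$, then $v^+=0$ by (2). So $v_\eps=0$ on $D$, and the bounds on the derivatives are clear.

It remains to show that $\Ha(\overline R\cap S_{v_\eps}\setminus\Gamma_\eps(t))\le C\eta r^{d-1}+o(1)$. The set $\overline R\cap S_{v_\eps}$ is contained in the union of $S_{v^\pm}$, the lateral boundary of $R$, the graph of $f_\eps$, and the part of $\partial\Omega$ strictly below the graph. The first two have measure at most $C\eta r^{d-1}$. Up to measure $C\eta r^{d-1}$, the graph lies in $J_{u_\eps(\tau)}$, and up to measure $o(1)$ this set lies in $\Gamma_\eps(\tau)\subseteq\Gamma_\eps(t)$. Finally, let $B\not\subset\Omega$. If $(z',f_\eps(z'))\in J_{u_\eps(\tau)}\subset\overline\Omega$, then by (2) the vertical segment from this point to the top of $R$ meets $\partial\Omega$. So the part of $\partial\Omega\cap\overline R$ on or above the graph has measure at least $(\alpha-C\eta)r^{d-1}$. By (2), the part below has measure at most $C\eta r^{d-1}$.
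\end{proof}

\begin{proposition}\label{prop:stable}
For $t\in T$, the pair $(u(t),\Gamma(t))$ satisfies Definition \ref{def:evolution}(iv), and
\begin{equation}\label{eq:strong}
F_\eps(u_\eps(t))\to F(u(t)),\qquad e(u_\eps(t))\to e(u(t))\text{ in }L^2,\qquad\lambda(t)=\Ha(\Gamma(t)).
\end{equation}
\end{proposition}

\begin{proof}
We test \eqref{eq:min} with $h(t)+v_\eps$, where $v_\eps$ is given by Lemma \ref{lem:transfer}. Then we let $\eps\to0$ and $\eta\to0$, and use Lemma \ref{lem:density}. Together with lower semicontinuity, this gives
\[
F(u(t))\le\liminf_{\eps\to0}F(u_\eps(t))\le\limsup_{\eps\to0}F_\eps(u_\eps(t))\le F(v)+\kappa\Ha(J_v\setminus\Gamma(t))
\]
for all $v$ admissible at time $t$. This proves minimality, and the choice $v=u(t)$ yields the first two claims in \eqref{eq:strong}.

Let $s<t$ in $T$ and $v:=u(t)+h(s)-h(t)$. By \eqref{eq:back} and the minimality of $u(s)$,
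\[
F(v)+\kappa(\lambda(t)-\lambda(s))\le F(u(s))+C\rho(s,t)\le F(v)+\kappa\Ha(\Gamma(t)\setminus\Gamma(s))+C\rho(s,t).
\]
We cancel $F(v)$ and sum over a fine partition of $[0,t]$. By \eqref{eq:riemann} and \eqref{eq:lower}, $\lambda(t)=\Ha(\Gamma(t))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N:=\{t\notin I_\infty\colon\lambda(t)>\lambda(t-)\}$ and $T:=I_\infty\cup N$. Fix a subsequence satisfying \eqref{eq:subseq}, and define $\Gamma$ by \eqref{eq:crack}. For $t\notin T$, both $\lambda$ and $\Ha(\Gamma(\cdot))$ are left continuous at $t$. So Proposition \ref{prop:stable} gives $\lambda(t)=\Ha(\Gamma(t))$ for all $t\in[0,1]$.

We will use the following observation.
\begin{itemize}
\item[($*$)] Let $w$ be a limit of $(w_n)$ modulo rigid motions. If $w_n$ converges in measure on $D$ and $J_w\subseteq\Gamma(t)$, then $w_n\to w$ a.e.\ on $G(t)$.
\end{itemize}
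Indeed, $D\subseteq P_0$ and $\partial^*P_0\subseteq\Gamma(t)$, so that $\Omega'\setminus P_0\subseteq B(t)$.

\emph{Step 1 (The limit at all times).} We claim that $u$ can be extended to $[0,1]$ so that, for every $t$, the function $u(t)$ is admissible, $J_{u(t)}\subseteq\Gamma(t)$, Definition \ref{def:evolution}(iv) and \eqref{eq:strong} hold, and
\begin{equation}\label{eq:onG}
u_\eps(t)\to u(t)\quad\text{in measure on }G(t).
\end{equation}
For $t\in T$ this follows from Proposition \ref{prop:stable} and ($*$).

Let $t\notin T$. Every subsequence has a further subsequence which satisfies \eqref{eq:subseq} for $T\cup\{t\}$, with some limit $w$ at time $t$. Proposition \ref{prop:stable}, applied to $T\cup\{t\}$, gives $\Ha(\Gamma(t)\cup J_w)=\lambda(t)$, whence $J_w\subseteq\Gamma(t)$. So $w$ has all the claimed properties along that subsequence. Let $u(t)$ be one such limit. It suffices to show that any other one, $w$, has the same strain and agrees with $u(t)$ on $G(t)$.

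Testing the minimality of both functions with their average gives $e(w)=e(u(t))$. Hence a subsequence of $w_n:=n(w-u(t))$ has a limit modulo rigid motions. The jump set of this limit lies in $\Gamma(t)$, by Lemma \ref{lem:blowup} with $\mu=\Ha\llcorner\Gamma(t)$. By ($*$), $w_n$ converges on $G(t)$, which means that $w=u(t)$ there.

\emph{Step 2 (Energies).} By \eqref{eq:same} and \eqref{eq:strong}, $\E_\eps(t)\to\E(t)$ and $\Ha(\Gamma_\eps(t))\to\Ha(\Gamma(t))$ for every $t$. The map $t\mapsto e(u(t))\in L^2$ is a bounded pointwise limit of measurable maps, and dominated convergence in \eqref{eq:balance} yields the energy balance. So $(u,\Gamma)$ is a linear quasistatic fracture evolution starting from $u_0$.

\emph{Step 3 (Deformations).} Outside $\omega_\eps(t)$ we have $|u_\eps(t)|\ge\eps^{-1}-C$. So \eqref{eq:onG} implies $|G(t)\setminus\omega_\eps(t)|\to0$. On $\omega_\eps(t)$, the functions $u_\eps(t)$ and $\bar u_\eps(t)$ differ by $h(t)-h(t_\eps)$. Hence \eqref{eq:convG} follows from \eqref{eq:onG} and \eqref{eq:strong}.

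Testing the minimality of $u(t)$ with $\chi_{G(t)}u(t)$ shows that $e(u(t))=0$ on $B(t)$. By \eqref{eq:taylor}, \eqref{eq:same}, and \eqref{eq:strong},
\[
\eps^{-2}\int_{B(t)}W(\nabla y_\eps(t))\dd x\le\frac12\int_{B(t)}Q(e(u_\eps(t)))\dd x+o(1)\to0.
\]
With (W3) this gives \eqref{eq:convB}, and (a) is proved.

\emph{Step 4 (The cracks $\Gamma^\circ$).} Proposition \ref{prop:stable} also applies with $I_\infty$ in place of $T$. So $\Ha(\Gamma^\circ(t))=\lambda(t)$, and thus $\Gamma^\circ(t)=\Gamma(t)$, for $t\in I_\infty$. Since $I_\infty$ is dense, (b) follows from \eqref{eq:crack}.

For (c), let $t\in N$. Take $\tau_k\uparrow t$ in $I_\infty$ such that $(u(\tau_k))_k$ has a limit $w$ modulo rigid motions. Then $w$ is admissible at time $t$, and $J_w\subseteq\Gamma^\circ(t)$ by Lemma \ref{lem:blowup} with $\mu=\Ha\llcorner\Gamma^\circ(t)$. For $v$ admissible at time $t$, we test the minimality of $u(\tau_k)$ with $v+h(\tau_k)-h(t)$ and obtain
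\[
F(w)\le\liminf_kF(u(\tau_k))\le\limsup_kF(u(\tau_k))\le F(v)+\kappa\Ha(J_v\setminus\Gamma^\circ(t)).
\]
So $(w,\Gamma^\circ(t))$ satisfies Definition \ref{def:evolution}(iv). The choice $v=w$ shows that $F(w)+\kappa\Ha(\Gamma^\circ(t))=\lim_k\E(\tau_k)=\E(t)$. Replacing $u(t)$ by $w$ for each $t\in N$ proves (c). \qed

\appendix

\section{The exceptional times cannot be avoided}\label{sec:example}

We describe a bar which, because of the second-gradient term, breaks slightly earlier than its linearization. Let $\Omega=(0,1)^2$, $\Omega'=(-1,2)\times(0,1)$, and $W=\dist^2(\cdot,\SO(2))$, so that $F(v)=\|e(v)\|_{L^2}^2$. Let $h(t,x)=t\zeta(x_1)e_1$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,0]$, and $\zeta=1$ on $[1,\infty)$. Take $\kappa=1/2$, $t_*:=\sqrt\kappa$, and $\bar u_\eps(0)=u_0=0$. Put
\[
m_\eps:=\min\Big\{\int_0^1(\psi^+)^2+\eps^{2-2\beta}|\psi'|^2\dd s\colon\ \psi\in H^1_0(0,1),\ \int_0^1\psi\dd s=1\Big\}.
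\]
Comparing $\psi$ with $\psi^+/\int\psi^+$, we find a nonnegative minimizer $\psi_\eps$, which we extend by zero. Then $m_\eps>1$ by Jensen's inequality, and $m_\eps\to1$.

Let $z\in\A(h(t))$. Almost every horizontal line across $\Omega'$ which misses $S_z$ carries elastic energy at least $t^2m_\eps$, because $W(X)\ge((X_{11}-1)^+)^2$. Hence $\Phi_\eps(z)+\kappa\Ha(S_z)\ge\min\{t^2m_\eps,\kappa\}$. It follows that
\[
\bar u_\eps(t):=\begin{cases}t_\eps\big(\int_0^{x_1}\psi_\eps\big)e_1&\text{if }t_\eps^2m_\eps\le\kappa,\\[2pt] t_\eps\chi_{\{x_1>1/2\}}e_1&\text{otherwise,}\end{cases}
\]
defines a discrete evolution. We choose dyadic grids so fine that $I_\eps$ meets the interval $(t_*/\sqrt{m_\eps},t_*)$. Then $t_*\notin I_\infty$, $\E_\eps(\tau)\to\tau^2$ for $\tau<t_*$, and $\bar u_\eps(t_*)\to t_*\chi_{\{x_1>1/2\}}e_1$.

Suppose that the conclusion of Theorem \ref{thm:main} held with $N=\emptyset$, along some subsequence and for some evolution $(u,\Gamma)$. Let $\tau<t_*$ and $L:=\Ha(\Gamma(\tau))$. Slicing along horizontal lines gives $\tau^2=\E(\tau)\ge(1-L)\tau^2+\kappa L$, so $L=0$. Thus $\Gamma(t_*)=\Gamma^\circ(t_*)$ is a null set, and $G(t_*)=\Omega'$. By \eqref{eq:convG}, $u(t_*)=t_*\chi_{\{x_1>1/2\}}e_1$. This contradicts $J_{u(t_*)}\subseteq\Gamma(t_*)$.

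\begin{thebibliography}{CDOV24}

\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[CCS22]{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022).

\bibitem[CC19]{CC19} A.~Chambolle, V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019).

\bibitem[CC23]{CC23} A.~Chambolle, V.~Crismale, \emph{Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023); arXiv:2006.00480.

\bibitem[CDOV24]{CDOV} A.~Chang, D.~D\c{a}browski, T.~Orponen, M.~Villa, \emph{Structure of sets with nearly maximal Favard length}, Anal. PDE 17 (2024); arXiv:2203.01279.

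\bibitem[CFI17]{CFI} S.~Conti, M.~Focardi, F.~Iurlano, \emph{Integral representation for functionals defined on $SBD^p$ in dimension two}, Arch. Ration. Mech. Anal. 223 (2017).

\bibitem[Cri19]{Cri} V.~Crismale, \emph{On the approximation of $SBD$ functions and some applications}, SIAM J. Math. Anal. 51 (2019); arXiv:1806.03076.

\bibitem[CFS22]{CFS} V.~Crismale, M.~Friedrich, F.~Solombrino, \emph{Integral representation for energies in linear elasticity with surface discontinuities}, Adv. Calc. Var. 15 (2022).

\bibitem[Dal13]{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013).

\bibitem[DFT05]{DFT} G.~Dal Maso, G.~A.~Francfort, R.~Toader, \emph{Quasistatic crack growth in nonlinear elasticity}, Arch. Ration. Mech. Anal. 176 (2005).

\bibitem[DNP02]{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002).

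\bibitem[DT02]{DT} G.~Dal Maso, R.~Toader, \emph{A model for the quasi-static growth of brittle fractures: existence and approximation results}, Arch. Ration. Mech. Anal. 162 (2002).

\bibitem[DF26]{DF} B.~D.~Duong, M.~Friedrich, \emph{Ambrosio--Tortorelli approximation of quasi-static crack evolution in planar linearized elasticity}, arXiv:2612.22479.

\bibitem[FL03]{FL} G.~A.~Francfort, C.~J.~Larsen, \emph{Existence and convergence for quasi-static evolution in brittle fracture}, Comm. Pure Appl. Math. 56 (2003).

\bibitem[FM98]{FM} G.~A.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998).

\bibitem[Fri17]{Fri17} M.~Friedrich, \emph{A derivation of linearized Griffith energies from nonlinear models}, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem[Fri18]{Fri18} M.~Friedrich, \emph{A piecewise Korn inequality in $SBD$ and applications to embedding and density results}, SIAM J. Math. Anal. 50 (2018).

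\bibitem[Fri20]{Fri20} M.~Friedrich, \emph{Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials}, Math. Eng. 2 (2020).

\bibitem[FS18]{FS} M.~Friedrich, F.~Solombrino, \emph{Quasistatic crack growth in 2d-linearized elasticity}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 35 (2018).

\bibitem[FSS24]{FSS} M.~Friedrich, P.~Steinke, K.~Stinson, \emph{Linearization of quasistatic fracture evolution in brittle materials}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/aihpc/161. Our numbering and comments refer to the preprint arXiv:2411.13446 (2024).

\bibitem[Gia05]{Gia} A.~Giacomini, \emph{Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures}, Calc. Var. Partial Differential Equations 22 (2005).

\bibitem[NT15]{NT} M.~Negri, R.~Toader, \emph{Scaling in fracture mechanics by Ba\v{z}ant law: from finite to linearized elasticity}, Math. Models Methods Appl. Sci. 25 (2015).

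\bibitem[NZ14]{NZ} M.~Negri, C.~Zanini, \emph{From finite to linear elastic fracture mechanics by scaling}, Calc. Var. Partial Differential Equations 50 (2014).

\end{thebibliography}

\end{document}
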